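# Optimal Strategically-Robust Bidding in First-Price Auctions with Arbitrary Bids and Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm that bids in $T$ repeated first-price auctions should have low regret, should hold the seller to Myerson's revenue, and should give the buyer no reason to misreport her values. Kumar, Schneider and Sivan (2024) achieved all three up to an error of $O(K\sqrt{f_{\max}T})$, where $K$ is the number of bids and $f_{\max}$ bounds the value density. Later work reduced the first two errors to $O(\sqrt{T\log K})$ for known value distributions.

We remove the dependence on the bids and on the value distribution altogether. We give a polynomial-time algorithm that works for any closed set of bids, including $[0,1]$, and any unknown value distribution. Against adversarial competition, its regret and the buyer's gain from misreporting are both $O(\sqrt T)$, with absolute constants, and both rates are optimal. The seller's expected revenue is at most $T$ times the monopoly revenue, with no additive error. When $n$ buyers use the algorithm, revenue exceeds that of Myerson's auction by $O(\min\{n,\log^2T\}\sqrt T)$.

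## 1 Introduction

Advertisers usually leave their bidding in first-price auctions to learning algorithms. Such an algorithm is traditionally judged by its regret against the best fixed map from values to bids. However, it also faces a seller who chooses reserve prices and a buyer who chooses what to tell it. Braverman et al. (2018) showed that low regret is no protection against either. Mean-based algorithms, such as Exponential Weights run separately for each value, have two weaknesses:

- The seller can earn more per auction than the optimal single-shot mechanism does.
- The buyer can gain by misreporting her values to her own algorithm.

Kumar, Schneider and Sivan (2024) proved that Online Gradient Ascent, suitably parametrized, avoids both weaknesses. Their errors grow as $\sqrt T$, but they are polynomial in the number $K$ of bids and, for an unknown value distribution, in a bound $f_{\max}$ on its density. Zhao (2026) and Cai et al. (2026) then showed that any online linear optimizer can replace Gradient Ascent as far as regret and the seller are concerned. This lowers the dependence on $K$ to $\sqrt{\log K}$. To our knowledge, the bound on misreporting has not been improved. All of these bounds diverge as the bid grid is refined, and all of them exclude value distributions with atoms. This leaves the following question.

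> *Can one algorithm attain all three guarantees at the rate $\sqrt T$, uniformly over bid sets and value distributions?*

We show that it can, and that the seller's advantage over a single buyer can be eliminated entirely.

### 1.1 Major Contributions

The table lists upper bounds up to absolute constants. Excess revenue is revenue beyond $T$ times that of the optimal single-shot auction. A dash means that we know of no such guarantee.

| | Value distribution | Regret | Excess revenue | Gain from misreporting | Excess revenue, $n$ buyers |
|---|---|---|---|---|---|
| Kumar et al. | known, bounded density | $\sqrt{KT}$ | $\sqrt{KT}$ | – | – |
| Kumar et al. | unknown, bounded density | $K\sqrt{f_{\max}T}$ | $K\sqrt{f_{\max}T}$ | $K\sqrt{f_{\max}T}$ | $nK\sqrt{f_{\max}T}$ |
| Zhao | known, continuous | $\sqrt{T\log K}$ | $\sqrt{T\log K}$ | – | $n\sqrt{T\log K}$ |
| Cai et al. | known, has a density | $\sqrt{T\log K}$ | $\sqrt{T\log K}$ | – | – |
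| Cai et al. | known, has a density | $\sqrt{T\log(KT)}$ | $1$ | – | – |
| Cai et al. | unknown, has a density | $\sqrt{T\log(KT)}$ | $\sqrt{T\log(KT)}$ | – | – |
| **This paper** | **unknown, arbitrary** | $\sqrt T$ | $0$ | $\sqrt T$ | $\min\{n,\log^2T\}\sqrt T$ |

**Regret Guarantee.** The regret is $O(\sqrt T)$ for every value separately, and hence for every value distribution (Theorem 1). There is no logarithmic factor, even with a continuum of bids.

**Strategic Robustness against the Seller.** No sequence of reserve prices extracts more in expectation than $T$ times the monopoly revenue (Theorem 2). With many buyers, the excess revenue has a bound that does not grow with their number (Theorem 4).

**Incentive Compatibility for the Buyer.** No value gains more than $O(\sqrt T)$ by posing as another (Theorem 3). For algorithms that never overbid and have $O(\sqrt T)$ regret, this rate cannot be improved (Proposition 1).

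### 1.2 Significance

**Forecasts Instead of Quantiles.** Our algorithm never estimates the value distribution. It forecasts the competing bid and best-responds on behalf of a slightly shaded value. Forecasts that pass polynomially many statistical tests ordinarily have errors of order $\sqrt{T\log T}$. We remove the logarithm in two ways. For regret, we use a chain of comparators that coarsens in value as it refines in bid. For the strategic guarantees, we shade heavily where few bidding thresholds have fallen, and we use the resulting surplus to pay for testing at finer scales.

**Limitations.** Our algorithm is randomized, and we have not optimized its constants, which are large. It takes time polynomial in $T$ per auction, whereas Gradient Ascent takes time $O(K)$. Unlike Zhao (2026), we treat only the first-price format. We do not know whether the factor $\min\{n,\log^2T\}$ in Theorem 4 can be replaced by a constant.

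### 1.3 Additional Related Work

Forecasting so as to pass tests goes back to Foster and Vohra (1998) and Vovk, Takemura and Shafer (2005). Kleinberg et al. (2023), Noarov et al. (2023) and Roth and Shi (2024) use one forecast to serve many decision makers. Lemma 2 is a variance-sensitive instance of this method. Computing the forecast with an inner no-regret loop is also a known technique; see Noarov et al. (2023) and Farina and Perdomo (2026).

Our adaptive partition is related to the zooming algorithm of Kleinberg, Slivkins and Upfal (2008) and to the adaptive calibration grids of Huang et al. (2026). Chaining was applied to auctions by Cesa-Bianchi et al. (2017) and by Han et al. (2020). The latter obtain $O(\sqrt T\log T)$ regret against Lipschitz strategies when values are adversarial. Like them, we use the fact that rounding a bid upward costs little.

Bounding revenue through an auxiliary truthful auction follows Braverman et al. (2018), Kumar et al. (2024) and Zhao (2026). Proposition 1 adapts the trade-off of Even-Dar et al. (2008) between regret to the best expert and regret to a fixed benchmark.

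## 2 Model

**Notation.** We write $x^+=\max\{x,0\}$ and $[n]=\{1,\dots,n\}$. Constants hidden by $O(\cdot)$ are absolute.

We use the model of Kumar et al. (2024) without its restrictions on bids and values. The horizon $T$ is known. Bids lie in a closed set $\mathcal B\subseteq[0,1]$ that contains $0$. Values are drawn independently from an unknown distribution $F$ on $[0,1]$. Auction $t$ proceeds as follows.

- The algorithm draws a strategy $A_t:[0,1]\to\mathcal B$, and the buyer draws a value $V_t\sim F$.
- Nature chooses the minimum winning bid $h_t\in\mathcal B\cup\{\infty\}$, which accounts for competitors and the reserve price. It may depend on all earlier auctions. Given those, it is independent of $(A_t,V_t)$.
- The buyer wins and pays $A_t(V_t)$ if $A_t(V_t)\ge h_t$. She then observes $h_t$.

Let $u(v,b\mid h)=(v-b)\mathbf 1(b\ge h)$. Our algorithm draws $A_t$, with fresh randomness, from a law determined by $h_1,\dots,h_{t-1}$. For a fixed sequence $(h_t)$, define
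$$X(v)=\sum_t\mathbb P(A_t(v)\ge h_t),\qquad P(v)=\sum_t\mathbb E\big[A_t(v)\mathbf 1(A_t(v)\ge h_t)\big],\qquad U(v,v')=vX(v')-P(v').$$
Thus $U(v,v')$ is the total utility of value $v$ when it is reported as $v'$.

When nature is adaptive, conditioning on the past and on $h_t$ shows that the expected total payment is $\mathbb E\int P\,dF$. Likewise, the regret is
$$\mathrm{Regret}(A\mid F)=\sup_{s:[0,1]\to\mathcal B}\ \mathbb E\int\Big[\sum_tu(v,s(v)\mid h_t)-U(v,v)\Big]dF(v).$$
As in Kumar et al., a misreport map $M:[0,1]\to[0,1]$ is evaluated against the same competing bids. Its gain is $\mathbb E\int[U(v,M(v))-U(v,v)]\,dF(v)$. It therefore suffices to prove bounds for every fixed sequence $(h_t)$.

The monopoly revenue is $\mathrm{Myer}(F)=\sup_r r\,\mathbb P_{V\sim F}(V\ge r)$.

### 2.1 Multiple Buyers and Tie Breaking

In the multi-buyer setting, buyer $j\in[n]$ has values drawn from $F_j$, independently across buyers and auctions. Before each auction, the seller uses the past to choose a priority order and reserve prices, which may be personalized. The highest bid that meets its reserve wins, and ties are broken by priority.

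Each buyer runs her own copy of the algorithm. All copies use the same finite set of bids $\mathcal B'$, defined below. Buyer $j$ observes the least bid $h_t^j\in\mathcal B'$ with which she would have won, or $\infty$ if there is none. Each buyer therefore faces an instance of the model above.

Call an auction *truthful* if it is dominant-strategy incentive compatible and individually rational. Let $\mathrm{Myer}(\{F_j\})$ be the optimal expected revenue of a truthful single-item auction.

## 3 Forecasting Formulation

If $T<1024$, always bidding $0$ satisfies all our theorems, so assume $T\ge1024$. Let $\epsilon=2^{-L}$ be the power of two in $[32/\sqrt T,\,64/\sqrt T)$. Set $N=1/\epsilon$ and $\mathcal G=\{0,\epsilon,\dots,1\}$.

Let $\mathcal B'$ consist of $0$ and the largest element of each nonempty set $\mathcal B\cap((i-1)\epsilon,i\epsilon]$. We bid only in $\mathcal B'$, and we round each $h_t$ up to $\mathcal H=\mathcal B'\cup\{\infty\}$. This rounding does not change the outcome of any bid in $\mathcal B'\cup\mathcal G$.

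A *forecast* is a distribution $D$ on $\mathcal H$, and $D(b)=\mathbb P_{h\sim D}(h\le b)$. For a function $f(D,h)$, write $\bar f(D)=\mathbb E_{h\sim D}f(D,h)$. We usually suppress $D$. In particular, $\bar u(v,b)=(v-b)D(b)$.

For $v\in[0,1]$, let $\beta(v)$ be the smallest maximizer of $\bar u(v,\cdot)$ over $[0,1]$. Put $\beta_i=\beta(i\epsilon)$ and $x_i=D(\beta_i)$. *Step* $i\in[N]$ is the move from bid $\beta_{i-1}$ to bid $\beta_i$. Its effects on the allocation, and on the part of the payment above $y\in[0,1]$, are
$$\xi_i=\mathbf 1(\beta_{i-1}<h\le\beta_i),\qquad p_i^y=(\beta_i-y)^+\mathbf 1(h\le\beta_i)-(\beta_{i-1}-y)^+\mathbf 1(h\le\beta_{i-1}).$$
Write $p_i=p_i^0$ and $m_i=\bar\xi_i=x_i-x_{i-1}$.

**Lemma 1.** *For every forecast, the following hold.*

1. *The function $\beta$ is non-decreasing, and $\beta(v)\in\mathcal B'\cap[0,v]$.*
2. *The $\xi_i$ and $p_i^y$ are non-negative, with $\sum_i\xi_i\le1$ and $\sum_ip_i^y\le1$.*
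3. *We have $(i-1)\epsilon\, m_i\le\bar p_i\le i\epsilon\, m_i$. If $y<i\epsilon$, then $\bar p_i^y\le(i\epsilon-y)m_i$.*

In auction $t$, we draw a forecast from a distribution $\mu_t$ determined by $h_1,\dots,h_{t-1}$. For any quantity $f_t(D,h)$, write
$$\langle f\rangle=\sum_{t=1}^T\mathbb E_{D\sim\mu_t}f_t(D,h_t).$$
A *test* is a sequence of functions $f_t(D,h)$, with $f_t$ determined by $h_1,\dots,h_{t-1}$, together with a rate $\lambda_f>0$ and a weight $\omega_f\in(0,1]$. The next lemma says that an adversarial sequence can be made to satisfy the Bernstein-type bounds that we would expect if $h_t$ were drawn from the forecast.

**Lemma 2.** *Suppose that a finite family of tests satisfies, for all $t,D,h$ and all histories,*
$$\lambda_f|f_t(D,h)|\le\tfrac12\quad\text{for each }f,\qquad\sum_f\omega_f\lambda_f^2\,\overline{f_t^2}(D)\le\frac1{2T}.$$
*Then there are finitely supported $\mu_t$ such that, for every sequence $(h_t)$ and every test,*
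$$|\langle f\rangle-\langle\bar f\rangle|\le\lambda_f\langle\overline{f^2}\rangle+\frac{\ln(2+4/\omega_f)}{\lambda_f}.$$
*Computing $\mu_t$ takes a number of test evaluations and real operations that is polynomial in $T$ and the number of tests.*

## 4 Bidding with an Arbitrary Value Distribution

For each *level* $k\in\{0,\dots,L\}$, set
$$\delta_k=2^k\epsilon,\qquad\lambda_k=\frac{2^{k/2}\epsilon}{100},\qquad R_k=\frac{6(k+1)}{\lambda_k}.$$
Then $R:=\sum_kR_k\le7000/\epsilon=O(\sqrt T)$.

A dyadic interval of level $k$ is an interval $I=(l_I,r_I]\subseteq(0,1]$ of length $|I|=\delta_k$ whose endpoints are multiples of $\delta_k$. Put $z_I=r_I+|I|$.

An exact best response would take step $i$ once the value reaches $i\epsilon$. Algorithm 1 waits until the value reaches a higher threshold $w_t(i)$, which is read off a partition $\Pi_t$ of $(0,1]$ into dyadic intervals.

> **Algorithm 1 (Forecast-Based Bidding).** Start with $\Pi_1=\{(0,1]\}$ and a *credit* $S_I=0$ for every dyadic interval $I$. For $t=1,\dots,T$:
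>
> 1. For each step $i$, let $J_t(i)$ minimize $z_J$ over all $J\in\Pi_t$ with $r_J\ge i\epsilon$, taking the leftmost in a tie. Set the *threshold* $w_t(i)=z_{J_t(i)}$ and the *margin* $\tau_t(i)=w_t(i)-i\epsilon$.
> 2. Obtain $\mu_t$ from Lemma 2 for the tests listed below, and draw $D\sim\mu_t$.
> 3. Bid $A_t(V_t)$, where $A_t(v)=\beta_{\max\{i:\,w_t(i)\le v\}}$ and $\max\emptyset=0$. Observe $h_t$.
> 4. For each $I\in\Pi_t$, add $\mathbb E_{D\sim\mu_t}\sum_{i:\,i\epsilon\in I}\tau_t(i)m_i$ to $S_I$.
> 5. Form $\Pi_{t+1}$ by halving each $I\in\Pi_t$ whose level $k$ satisfies $k\ge1$ and $S_I\ge16R_{k-1}$.

The threshold $w_t(i)$ is a multiple of $\epsilon$ and is non-decreasing in $i$. If $i\epsilon\in I\in\Pi_t$, then $I$ is a candidate in line 1, so
$$l_I<w_t(i)\le z_I,\qquad\epsilon\le|J_t(i)|\le\tau_t(i)\le2|I|-\epsilon.\tag{1}$$
Hence $A_t$ is non-decreasing, never overbids, and is unchanged when a value is rounded down to $\mathcal G$. Telescoping gives
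$$\mathbf 1(A_t(v)\ge h)=\mathbf 1(h=0)+\sum_{i:\,w_t(i)\le v}\xi_i,\qquad(A_t(v)-y)^+\mathbf 1(A_t(v)\ge h)=\sum_{i:\,w_t(i)\le v}p_i^y.\tag{2}$$

We use three kinds of tests. A test *of level $k$* has rate $\lambda_k$ and weight $2^{-6}16^{-k}$.

**Interval tests.** Each dyadic interval $J$ has two tests, whose level is that of $J$:
$$\xi_J=\sum_{i:\,J_t(i)=J}\xi_i,\qquad p_J=\sum_{i:\,J_t(i)=J}p_i.$$

**Comparator tests.** Extend $\beta$ by $\beta(z)=0$ for $z<0$ and $\beta(z)=1$ for $z>1$. Fix $v\in\mathcal G\setminus\{0\}$. Let $[a]_k$ be the point of the window $[\beta(v-\delta_k),\beta(v+\delta_k)]$ nearest to $a$.

A *comparator* $b$ is either a constant in $\mathcal G\cap[0,v]$ or the algorithm's own bid $A_t(v)$. In the first case, let $b^{(k)}=\min\{v,\,2^{-k}\lceil2^kb\rceil\}$. In the second, let $b^{(k)}=b$. Put $c_k=[b^{(k)}]_k$ and $c_{-1}=\beta(v)$. The test of level $k$ is
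$$u(v,c_k\mid h)-u(v,c_{k-1}\mid h).$$
For constant $b$, this test depends on $b$ only through $\lceil2^kb\rceil$. We include each such test once, so there are at most $2^k+2$ tests for each pair $(v,k)$.

**Revenue tests.** For $y,v\in\mathcal G$, let $\mathcal I_t(y,v)=\{i:\ i\epsilon>y,\ w_t(i)\le v\}$, and define
$$Y^{y,v}=\sum_{i\in\mathcal I_t(y,v)}\frac{p_i^y}{w_t(i)-y},\qquad Z^{y,v}=Y^{y,v}-\sum_{i\in\mathcal I_t(y,v)}\xi_i.$$
We include $Y^{0,1}$ as a test of level $0$. We include each $Z^{y,v}$ with rate $\lambda_0$ and weight $2^{-6}(N+1)^{-2}$.

There are $O(T)$ tests in all, so the algorithm runs in time polynomial in $T$.

**Lemma 3.** *These tests satisfy the hypotheses of Lemma 2, with $\overline{(Y^{y,v})^2}\le6$ and $\overline{(Z^{y,v})^2}\le7$. Every test of level $k$ obeys*
$$|\langle f\rangle-\langle\bar f\rangle|\le\lambda_k\langle\overline{f^2}\rangle+R_k.\tag{3}$$

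From now on, $S_I$ denotes the final credit of $I$. Say that $I$ is *near* $v$ if $l_I-|I|\le v<z_I$. The total credit may be far larger than $\sqrt T$, but little of it lies near any one value.

**Lemma 4.** *For every $v$, we have $\sum_{I\text{ near }v}S_I\le Q:=3(\epsilon T+17R)=O(\sqrt T)$.*

### 4.1 Regret Guarantee

**Theorem 1.** *For every sequence $(h_t)$, every $v\in[0,1]$ and every $b\in\mathcal B$, Algorithm 1 satisfies*
$$\sum_tu(v,b\mid h_t)-U(v,v)\le O(\sqrt T).$$
*Consequently, $\mathrm{Regret}(A\mid F)\le O(\sqrt T)$ for every $F$.*

The comparator tests connect the best response to $b$ through a chain of bids. A link of high level has small variance unless the forecast already rates $b$ poorly, in which case $b$ can absorb the noise. Links of low level carry little total variance, even when summed over all values. Shading costs value $v$ no more than the credit near $v$.

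### 4.2 Strategic Robustness

**Theorem 2.** *For every sequence $(h_t)$ and every $F$, Algorithm 1 satisfies*
$$\int P\,dF\le\mathrm{Myer}(F)\cdot T.$$

The test $Y^{0,1}$ bounds revenue in units of $\mathrm{Myer}(F)$, for all $F$ at once. Shading lowers its forecast mean to at most $1-\epsilon$, and this saving exceeds the forecasting error.

### 4.3 Incentive Compatibility

**Theorem 3.** *For every sequence $(h_t)$ and all $v,v'\in[0,1]$, Algorithm 1 satisfies*
$$U(v,v')-U(v,v)\le O(\sqrt T).$$
*Consequently, every misreport map gains at most $O(\sqrt T)$, for every $F$.*

Each interval test carries an additive error $R_k$, and the sum of these errors can greatly exceed $\sqrt T$. However, an interval is used only after its parent has earned enough credit to cover them. Only the parents near $v$ or $v'$ need separate treatment, and Lemma 4 controls those.

The rates in Theorems 1 and 3 are optimal. The regret lower bound is known (Kumar et al., 2024), and we include it because the same argument gives both bounds.

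**Proposition 1.** *Let $\{0,1/4\}\subseteq\mathcal B$, and let $F$ be the point mass at $1/2$. Take any algorithm that never bids more than the reported value. Over fixed sequences in $\{0,1/4\}^T$, let $r$ be its largest regret and $\gamma$ the largest gain from always reporting $0$. If $G$ is a sum of $T$ independent uniform signs, then*
$$r\ge\tfrac14\mathbb E[G^+],\qquad\gamma\ge\tfrac14\mathbb E[(G-4r)^+].$$
*In particular, $r=\Omega(\sqrt T)$. If $r\le c\sqrt T$, then $\gamma\ge c'\sqrt T$ for large $T$, where $c'>0$ depends only on $c$.*

### 4.4 Multi-Buyer Strategic Robustness

**Theorem 4.** *If all $n$ buyers use Algorithm 1, then for all $F_1,\dots,F_n$ and every seller policy, the expected total revenue is at most*
$$\mathrm{Myer}(\{F_j\})\cdot T+O\big(\min\{n,\log^2T\}\sqrt T\big).$$

The bound with $n$ comes from comparing each payment with a threshold payment. For the other bound, we choose a level $y$ that the highest virtual value almost always reaches. Payments up to $y$ then need no analysis, and in expectation only $O(\log T)$ buyers have virtual values above $y$.

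## A Proofs for Section 3

### A.1 Proof of Lemma 1

A bid above $v$ earns at most $0\le\bar u(v,0)$. A bid $b\le v$ can be lowered to the nearest point of $\mathcal B'$ below it without changing $D(b)$. So the smallest maximizer exists and lies in $\mathcal B'\cap[0,v]$.

For $v<v'$, adding the two optimality inequalities gives $D(\beta(v))\le D(\beta(v'))$. If $\beta(v')<\beta(v)$, the two bids would win with equal probability, and $\beta(v')$ would be a smaller maximizer for $v$. This proves part 1.

Part 2 holds because $\mathbf 1(h\le b)$ and $(b-y)^+\mathbf 1(h\le b)$ are non-decreasing in $b\in[0,1]$ and take values in $[0,1]$.

We have $\bar p_i=\beta_ix_i-\beta_{i-1}x_{i-1}$. The two bounds on $\bar p_i$ express the optimality of $\beta_{i-1}$ at value $(i-1)\epsilon$ and of $\beta_i$ at value $i\epsilon$. Finally, if $\beta_i\le y$, then $p_i^y=0$. Otherwise,
$$\bar p_i^y\le(\beta_i-y)x_i-(\beta_{i-1}-y)x_{i-1}=\bar p_i-ym_i\le(i\epsilon-y)m_i.\qquad\blacksquare$$

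### A.2 Proof of Lemma 2

Let $\psi(\zeta)=e^\zeta-1-\zeta$. This function is convex and non-negative, and $e^\zeta\le2+2\psi(\zeta)$. For each test $f$ and each sign $\sigma\in\{\pm1\}$, put
$$\Delta_t(D,h)=\sigma\lambda_f\big(f_t(D,h)-\bar f_t(D)\big)-\lambda_f^2\,\overline{f_t^2}(D),\qquad\zeta_t=\sum_{s\le t}\mathbb E_{D\sim\mu_s}\Delta_s(D,h_s).$$
Define
$$\Phi_t=\sum_{f,\sigma}\omega_f\psi(\zeta_t),\qquad\Psi_t(D,h)=\sum_{f,\sigma}\omega_f\psi\big(\zeta_{t-1}+\Delta_t(D,h)\big).$$
We maintain $\Phi_t\le2t/T$, starting from $\Phi_0=0$.

Since $e^a\le1+a+a^2$ for $|a|\le1$, we have $\mathbb E_{h\sim D}e^{\Delta_t}\le1$. Also, $\mathbb E_{h\sim D}\Delta_t=-\lambda_f^2\overline{f_t^2}$. Hence, for every $D$,
$$\mathbb E_{h\sim D}\Psi_t(D,h)\le\Phi_{t-1}+2\sum_f\omega_f\lambda_f^2\,\overline{f_t^2}\le\Phi_{t-1}+1/T.\tag{4}$$
Since $-5/4\le\Delta_t\le1$, we have $\psi(\zeta+\Delta_t)-\psi(\zeta)\le2e^\zeta+2\le4\psi(\zeta)+6$. Thus $0\le\Psi_t\le B:=10+12\sum_f\omega_f$.

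We use the standard guarantee for Exponential Weights (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2): over $\ell$ rounds with experts $\mathcal H$ and arbitrary gains in $[0,B]$, its average regret is at most $B\sqrt{\ln|\mathcal H|/(2\ell)}$. Run it for $\ell=\lceil B^2T^2\ln|\mathcal H|\rceil$ rounds. When its current distribution is $D$, give expert $h$ the gain $\Psi_t(D,h)$. Let $\mu_t$ be uniform on the $\ell$ distributions produced. By (4),
$$\max_{h\in\mathcal H}\ \mathbb E_{D\sim\mu_t}\Psi_t(D,h)\le\Phi_{t-1}+2/T.$$
Jensen's inequality gives $\Phi_t\le\mathbb E_{D\sim\mu_t}\Psi_t(D,h_t)$, which completes the induction.

Therefore $\omega_f\psi(\zeta_T)\le2$, and so $\zeta_T\le\ln(2+4/\omega_f)$ for both signs. Dividing by $\lambda_f$ gives the claim. $\blacksquare$

## B Proofs for Section 4

### B.1 Proof of Lemma 3

Fix $t$ and $D$. We bound the second moments of each kind of test.

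*Interval tests.* By Lemma 1, the $\xi_J$ are non-negative and sum to at most $1$, and the same holds for the $p_J$. Their second moments therefore sum to at most $2$.

*Comparator tests.* The windows are nested and contain $\beta(v)$. Their left ends are at most $v$, so every $c_k$ lies in $[0,v]$ and the tests are bounded by $1$ in absolute value. For $0\le a\le a'\le v$, let $d(a,a')$ be the distance in $L^2(D)$ between $u(v,a\mid\cdot)$ and $u(v,a'\mid\cdot)$. Then
$$d(a,a')^2=(v-a')^2\big(D(a')-D(a)\big)+(a'-a)^2D(a).\tag{5}$$
Both $c_k$ and $c_{k-1}$ lie in window $k$. So each test for $(v,k)$ has second moment at most $\phi(v+\delta_k)-\phi(v-\delta_k)$, where $\phi(z)=\beta(z)+D(\beta(z))$.

The function $\phi$ is non-decreasing, with values in $[0,2]$. Summing over $v\in\mathcal G$ therefore gives at most $2\cdot2^{k+1}$, by telescoping. The total at level $k$ is at most $(2^k+2)2^{k+2}\le12\cdot4^k$.

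*Revenue tests.* Write $Y=Y^{y,v}$. Its denominators are at least $\epsilon$, so $0\le Y\le1/\epsilon$ and $|Z^{y,v}|\le1/\epsilon$. Set
$$\kappa_i=\frac{(\beta_i-y)^+-(\beta_{i-1}-y)^+}{w_t(i)-y}\quad\text{for }i\in\mathcal I_t(y,v),$$
and $\kappa_i=0$ for other $i$. At most one step has $\xi_i=1$, and that step contributes at most $1$ to $Y$. Hence $Y\le1+W$, where $W=\sum_i\kappa_i\mathbf 1(h\le\beta_{i-1})$.

For $i\in\mathcal I_t(y,v)$, the inequality $x_{i-1}\le x_i$ and Lemma 1 give $\kappa_ix_i\le\bar p_i^y/(w_t(i)-y)\le m_i$. Therefore
$$\overline{W^2}\le2\sum_j\kappa_j\sum_{i\le j}\kappa_ix_{i-1}\le2\sum_j\kappa_j\sum_{i\le j}m_i\le2\sum_j\kappa_jx_j\le2.$$
It follows that $\overline{Y^2}\le(1+\sqrt2)^2<6$. Since $Z^{y,v}$ is the difference of $Y$ and a quantity in $[0,1]$, its second moment is at most $7$.

*Conclusion.* The range bounds give $\lambda_f|f|\le1/100$ for every test. The second moments at level $k$ sum to at most $20\cdot4^k$. Since $\lambda_0^2<0.41/T$,
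$$\sum_f\omega_f\lambda_f^2\,\overline{f^2}\le\frac{\lambda_0^2}{64}\Big(20\sum_{k\ge0}2^{-k}+7\Big)<\frac1{2T}.$$
Inequality (3) follows from Lemma 2, because $\ln(2+256\cdot16^k)\le6(k+1)$. $\blacksquare$

### B.2 Proof of Lemma 4

By (1), a credit of level $0$ grows by at most $\epsilon$ per auction, so it ends at most $\epsilon T$. A credit of level $k\ge1$ grows by at most $2$ per auction, and it stops growing once it reaches $16R_{k-1}$. It therefore ends at most $16R_{k-1}+2\le17R_{k-1}$. At most three intervals of each level are near $v$. $\blacksquare$

### B.3 Proof of Theorem 1

We first compare an arbitrary comparator with the best response.

**Lemma 5.** *Let $v\in\mathcal G\setminus\{0\}$, and let $b$ be a comparator. Put $f=u(v,\beta(v)\mid h)-u(v,b\mid h)$ and $\Gamma=\langle\bar f\rangle$. Then*
$$-\epsilon T-R\le\langle f\rangle\le2\Gamma+\epsilon T+R.$$

*Proof.* Fix $t$ and $D$, and let $g(a)=\bar u(v,\beta(v))-\bar u(v,a)\ge0$. Thus $\bar f=g(b)$.

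For $a\le a'\le v$, put $\alpha_+=(v-a')(D(a')-D(a))$ and $\alpha_-=(a'-a)D(a)$. By (5), $d(a,a')^2\le\alpha_++\alpha_-$. Also, $\alpha_+-\alpha_-=g(a)-g(a')$. Eliminating either term gives
$$d(a,a')^2\le2(a'-a)+g(a),\qquad d(a,a')^2\le2\big(D(a')-D(a)\big)+g(a').\tag{6}$$

Let $a_k=[b]_k\le v$. We claim that
$$g(b)\ge g(a_k)+\delta_k\,|D(b)-D(a_k)|.\tag{7}$$
This is trivial if $a_k=b$. Otherwise $a_k=\beta(z)$, where $z=v\pm\delta_k$ and the sign is that of $b-a_k$. Moreover $z\in[0,1]$, because the extended values of $\beta$ never cut off $b$. The optimality inequality $\bar u(z,a_k)\ge\bar u(z,b)$ then rearranges to (7).

Since $a_k\le c_k\le a_k+2^{-k}$, inequalities (6) and (7) give
$$d(a_k,c_k)^2\le2^{1-k}+g(b).$$
For $k\ge1$, the bid $a_k$ lies between $a_{k-1}$ and $b$. By (7), $|D(a_k)-D(a_{k-1})|\le g(b)/\delta_{k-1}$. The second bound in (6) now gives
$$d(a_k,a_{k-1})^2\le4g(b)/\delta_k+g(b)\le5g(b)/\delta_k.$$
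By the triangle inequality and $(x+y+z)^2\le3(x^2+y^2+z^2)$,
$$d(c_k,c_{k-1})^2\le18\cdot2^{-k}+21\,g(b)/\delta_k.$$
This also holds for $k=0$, where the left side is at most $1$.

Window $L$ is $[0,1]$ and $b^{(L)}=b$, so $c_L=b$. Hence $-f$ is the sum of the comparator tests of levels $0,\dots,L$. Summing (3) over these tests gives
$$|\langle f\rangle-\Gamma|\le\frac1{100}\sum_k2^{-k/2}(18\epsilon T+21\Gamma)+R\le\epsilon T+\Gamma+R,$$
because $\sum_k2^{-k/2}<3.5$. $\blacksquare$

Now fix $v\in\mathcal G\setminus\{0\}$. For the comparator $A_t(v)$, Lemma 1 gives
$$\bar f=\sum_{i:\ i\epsilon\le v<w_t(i)}(vm_i-\bar p_i)\le\sum_{i:\ i\epsilon\le v<w_t(i)}\tau_t(i)m_i.$$
Here we used $v\le w_t(i)-\epsilon$, which holds because both $v$ and $w_t(i)$ are multiples of $\epsilon$. For each step in this sum, the interval $I\in\Pi_t$ that contains $i\epsilon$ satisfies $l_I<v<z_I$, so it is near $v$. Lemma 4 therefore gives $\Gamma\le Q$.

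Apply the upper bound of Lemma 5 to $A_t(v)$ and the lower bound to a constant $b\in\mathcal G\cap[0,v]$. Subtracting yields
$$\sum_tu(v,b\mid h_t)-U(v,v)\le2(Q+\epsilon T+R).\tag{8}$$

Finally, take any $v\in[0,1]$ and $b\in\mathcal B$. Round $v$ down to $v_0\in\mathcal G$ and $b$ up to $b_0\in\mathcal G$. If $v_0=0$ or $b>v_0$, then bid $b$ earns at most $\epsilon T$, whereas $U(v,v)\ge0$. Otherwise $b_0\le v_0$, and
$$u(v,b\mid h_t)\le u(v_0,b_0\mid h_t)+2\epsilon.$$
This holds for the unrounded $h_t$, and the right side is unaffected by rounding $h_t$. Since $U(v,v)\ge U(v_0,v_0)$, inequality (8) completes the proof. $\blacksquare$

### B.4 Proof of Theorem 2

By (2) and the inequality $\mathbb P(V\ge w)\le\mathrm{Myer}(F)/w$,
$$\int P\,dF=\Big\langle\sum_{i:\,w_t(i)\le1}p_i\,\mathbb P(V\ge w_t(i))\Big\rangle\le\mathrm{Myer}(F)\,\langle Y^{0,1}\rangle.$$
If $w_t(i)\le1$, then (1) gives $i\epsilon/w_t(i)\le1-\epsilon$. By Lemma 1, the forecast mean of $Y^{0,1}$ is therefore at most $1-\epsilon$. Lemma 3 now gives
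$$\langle Y^{0,1}\rangle\le(1-\epsilon)T+0.06\,\epsilon T+600/\epsilon\le T,$$
because $\epsilon^2T\ge1024$. $\blacksquare$

### B.5 Proof of Theorem 3

**Lemma 6.** *For $v\le v'$ in $\mathcal G$,*
$$v\big(X(v')-X(v)\big)-2Q\ \le\ P(v')-P(v)\ \le\ \Big\langle\sum_{i:\ v<w_t(i)\le v'}w_t(i)\,\xi_i\Big\rangle+\frac Q2.$$

*Proof.* Call a pair $(t,i)$ *relevant* if $v<w_t(i)\le v'$. Let $\mathcal J$ be the set of intervals $J$ that belong to some $\Pi_t$ and satisfy $v<z_J\le v'$. By (2),
$$X(v')-X(v)=\sum_{J\in\mathcal J}\langle\xi_J\rangle,\qquad P(v')-P(v)=\sum_{J\in\mathcal J}\langle p_J\rangle.$$
Define
$$S=\Big\langle\sum_{i:\,(t,i)\text{ relevant}}\tau_t(i)m_i\Big\rangle,\qquad e=\sum_{J\in\mathcal J}\Big(|\langle\xi_J\rangle-\langle\bar\xi_J\rangle|+|\langle p_J\rangle-\langle\bar p_J\rangle|\Big).$$

*The forecasting error.* We first show that
$$e\le(S+Q)/2.\tag{9}$$
Both interval tests of $J$ have second moment at most $\bar\xi_J$. By (3), an interval $J$ of level $k$ contributes at most $2\lambda_k\langle\bar\xi_J\rangle+2R_k$ to $e$. Whenever $J_t(i)=J$, inequality (1) gives $\lambda_k\le|J|/100\le\tau_t(i)/100$. So the terms $2\lambda_k\langle\bar\xi_J\rangle$ sum to at most $S/50$.

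The interval $(0,1]$ has $z_J=2$, so it is not in $\mathcal J$. Each $J\in\mathcal J$ therefore has a parent $I$ that was halved, and $2R_k\le S_I/8$. A parent has two children, so the terms $2R_k$ sum to at most one quarter of the total credit of these parents.

Parents near $v$ or $v'$ have total credit at most $2Q$. Let $I$ be any other parent, with child $J\in\mathcal J$. Since $v<z_J<z_I$ and $I$ is not near $v$, we have $v<l_I$. Since $l_I<z_J\le v'$ and $I$ is not near $v'$, we have $z_I\le v'$. By (1), every pair $(t,i)$ that contributes to $S_I$ is relevant. Each pair contributes to only one credit, so these parents have total credit at most $S$. Thus $e\le S/50+(S+2Q)/4$, which proves (9).

*The upper bound.* By Lemma 1, $w_t(i)m_i-\bar p_i\ge\tau_t(i)m_i$. Since $z_J\le1$ for $J\in\mathcal J$,
$$\sum_{J\in\mathcal J}\big(z_J\langle\xi_J\rangle-\langle p_J\rangle\big)\ge S-e\ge-Q/2.$$

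*The lower bound.* Take a relevant pair $(t,i)$, and let $I\in\Pi_t$ contain $i\epsilon$. Then $v<w_t(i)\le z_I$, and Lemma 1 gives $vm_i-\bar p_i\le(v-(i-1)\epsilon)m_i$. There are two cases.

- If $I$ is not near $v$, then $v<l_I-|I|$. Hence $v-(i-1)\epsilon<-|I|\le-\tau_t(i)/2$.
- If $I$ is near $v$, then $v\le w_t(i)-\epsilon$ gives $v-(i-1)\epsilon\le\tau_t(i)$.

By Lemma 4, pairs of the second kind contribute at most $Q$ to $S$. Hence
$$\sum_{J\in\mathcal J}\big(v\langle\xi_J\rangle-\langle p_J\rangle\big)\le-\frac S2+\frac{3Q}2+e\le2Q.\qquad\blacksquare$$

For $v\le v'$ in $\mathcal G$, the lower bound of Lemma 6 says that $U(v,v')-U(v,v)\le2Q$. The upper bound, together with $w_t(i)\le v'$, gives $U(v',v)-U(v',v')\le Q/2$.

For arbitrary values, rounding down to $\mathcal G$ leaves $X$ and $P$ unchanged. It therefore changes the gain from a misreport by at most $\epsilon T$. Thus $U(v,v')-U(v,v)\le2Q+\epsilon T$ for all $v,v'\in[0,1]$. $\blacksquare$

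### B.6 Proof of Proposition 1

For a sequence in $\{0,1/4\}^T$, let $W$ be the algorithm's expected utility minus the utility of always bidding $0$. Let $G=\#\{t:h_t=1/4\}-\#\{t:h_t=0\}$. Always bidding $1/4$ beats always bidding $0$ by $G/4$, so $W\ge G^+/4-r$. Reporting $0$ forces the bid $0$, so $W\ge-\gamma$.

Now draw the $h_t$ independently and uniformly. In each auction, every bid earns at most $1/4$ in expectation, and the bid $0$ earns exactly $1/4$. Hence $\mathbb E W\le0$. This gives the first inequality, and it also gives $\gamma\ge0$. Consequently,
$$W\ge\max\{-\gamma,\ G/4-r\}\ge-\gamma+(G/4-r)^+.$$
Taking expectations gives the second inequality. The asymptotic statements follow from the central limit theorem. $\blacksquare$

### B.7 Proof of Theorem 4

In auction $t$, condition on the past, the reserves, the priority order and the forecasts drawn by all buyers. The current values are independent of all of these.

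Suppose that one of buyer $j$'s steps satisfies $\xi_i=1$ at $h_t^j$ and has $w_t(i)\le1$. In that case, call $\theta_t^j=w_t(i)$ her *critical value*. It does not depend on her own value, and she wins exactly when her value is at least $\theta_t^j$.

Consider an auxiliary auction that offers each buyer who has a critical value a take-it-or-leave-it price. The price is a function of $\theta_t^j$ and is at least $\theta_t^j$. Only the winner of the first-price auction can accept, so every such auxiliary auction is a truthful single-item auction.

**The bound $O(n\sqrt T)$.** Apply the upper bound of Lemma 6 with $v=0$, and note that $P(0)=0$. Integrating over $F_j$ shows that buyer $j$ pays in expectation at most
$$\sum_t\mathbb E\big[\theta_t^j\,\mathbf 1(V_t^j\ge\theta_t^j)\big]+Q/2,$$
where the summand is zero if she has no critical value. For each $t$, the sum of these terms over $j$ is the revenue of the auxiliary auction with prices $\theta_t^j$. The total revenue is therefore at most $\mathrm{Myer}(\{F_j\})\cdot T+nQ/2$.

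**The bound $O(\sqrt T\log^2T)$.** Round all values down to $\mathcal G$, which changes no bid. We use Myerson's theorem for independent, finitely supported values in $[0,1]$ (Myerson, 1981; Elkind, 2007). It provides ironed virtual values $\varphi_j\le1$, each a function of buyer $j$'s value, with two properties. Write $\varphi^*=\max_j\varphi_j$.

- The expected revenue of any truthful auction is at most the expected $\varphi_j$ of the winner, counted as zero if there is no sale.
- The revenue $\mathbb E[(\varphi^*)^+]$ is attained by an auction that offers each buyer either nothing or a price in her support, determined by the others' values.

The prices in the second auction lie in $\mathcal G$, so it can be run truthfully on the unrounded values with the same revenue. Hence $\mathbb E[(\varphi^*)^+]\le\mathrm{Myer}(\{F_j\})$.

Let $y$ be the least point of $\mathcal G$ with $\sum_j\mathbb P(\varphi_j>y)\le\ln T$; the point $1$ qualifies. If $y>0$, then minimality and independence give $\mathbb P(\varphi^*\le y-\epsilon)\le e^{-\ln T}$. In either case,
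$$y+\mathbb E[(\varphi^*-y)^+]\le\mathrm{Myer}(\{F_j\})+\epsilon+1/T.\tag{10}$$

Let $q_j(r)$ be the probability that buyer $j$'s value is at least $r$. For $w\in\mathcal G$, define
$$\rho_j(w)=\max_{r\in\mathcal G,\ r\ge w}(r-y)q_j(r),$$
and set $\rho_j(1+\epsilon)=0$. This function is non-negative and non-increasing. Applying the first property to a price posted to buyer $j$ alone gives $\rho_j(0)\le\mathbb E[(\varphi_j-y)^+]\le\mathbb P(\varphi_j>y)$. Thus
$$\sum_j\rho_j(0)\le\ln T.\tag{11}$$

Revenue is at most $yT$ plus the parts of the payments that exceed $y$. We have $p_i^y=0$ whenever $i\epsilon\le y$. By (2), buyer $j$'s part is therefore the expectation of
$$\Big\langle\sum_{i\in\mathcal I_t(y,1)}q_j(w_t(i))\,p_i^y\Big\rangle\le\Big\langle\sum_{i\in\mathcal I_t(y,1)}\rho_j(w_t(i))\frac{p_i^y}{w_t(i)-y}\Big\rangle.$$
Substituting $\rho_j(w)=\sum_{v\in\mathcal G,\,v\ge w}(\rho_j(v)-\rho_j(v+\epsilon))$ shows that the right side equals
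$$\Big\langle\sum_{i\in\mathcal I_t(y,1)}\rho_j(w_t(i))\,\xi_i\Big\rangle+\sum_{v\in\mathcal G}\big(\rho_j(v)-\rho_j(v+\epsilon)\big)\langle Z^{y,v}\rangle.\tag{12}$$

By Lemma 1, the forecast mean of $Z^{y,v}$ is non-positive. Lemmas 2 and 3 then give
$$\langle Z^{y,v}\rangle\le7\lambda_0T+\frac{\ln(2+256(N+1)^2)}{\lambda_0}=O(\sqrt T\log T).$$
By (11), the second terms of (12), summed over all buyers, are at most $O(\sqrt T\log^2T)$.

The first term of (12) has expectation at most $\sum_t\mathbb E[\rho_j(\theta_t^j)]$, again with zero in the absence of a critical value. Consider the auxiliary auction that offers buyer $j$ the price attaining $\rho_j(\theta_t^j)$. Its expected revenue, less $y$ times its probability of sale, is $\sum_j\mathbb E[\rho_j(\theta_t^j)]$. By the first property, this is at most $\mathbb E[(\varphi^*-y)^+]$.

The total revenue is therefore at most $T\big(y+\mathbb E[(\varphi^*-y)^+]\big)+O(\sqrt T\log^2T)$. Inequality (10) completes the proof. $\blacksquare$
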